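# A short proof of the pits effect for Wiener sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benatar, Borichev and Sodin proved that if ξ is a Wiener sequence whose spectral measure has full support, then $F(z)=\sum \xi(n)z^n/n!$ satisfies $t^{-1}\log|F(tz)|\to|z|$ in $L^1_{\rm loc}(\mathbb C)$. We give a short proof of the full theorem. It uses Cauchy's formula with a cutoff, dominated convergence, and the sub-mean value inequality. As a by-product, we characterize the finitely valued sequences for which the conclusion holds.

## 1. Introduction

For $\xi\colon\mathbb Z_+\to\mathbb C$ of at most polynomial growth, put
$$
F(z)=\sum_{n\ge0}\xi(n)\frac{z^n}{n!},\qquad u_t(z)=\frac{\log|F(tz)|}{t}.
$$
We call ξ an *L-sequence* if $u_t(z)\to|z|$ in $L^1_{\rm loc}(\mathbb C)$ as $t\to\infty$. Taking Laplacians shows that the zeros of $F$ are then equidistributed in angle. This is Littlewood's "pits effect".

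We call ξ a *Wiener sequence* if the limit
$$
\rho(k)=\lim_{N\to\infty}\frac1N\sum_{0\le n<N}\xi(n)\overline{\xi(n+k)}
$$
exists and is finite for every $k\ge0$. Such a sequence need not be bounded. By Herglotz's theorem, $\rho(k)=\int e^{-ik\theta}\,d\sigma(\theta)$ for a finite positive measure σ on $\mathbb T=\mathbb R/2\pi\mathbb Z$, called the *spectral measure* of ξ.

**Theorem 1** (Benatar–Borichev–Sodin [1]). *A Wiener sequence whose spectral measure has support $\mathbb T$ is an L-sequence.*

### Previous work

Before [1], the pits effect was known for particular families of sequences. These results are due to Littlewood–Offord, Nassif, Littlewood, Chen–Littlewood, Levin, Eremenko–Ostrovskii, Kabluchko–Zaporozhets and Borichev–Nishry–Sodin; see [1, 3] for the history.

To my knowledge, the only previous proof of Theorem 1 is the one in [1], which develops the method of [3]. It has eight lemmas and proceeds as follows:

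1. Truncate the series to a window of width $\sqrt r\log r$, and approximate it by an exponential sum using a refined Stirling expansion.
2. Integrate the squared modulus of that sum over angles and radii.
3. Expand the resulting weights asymptotically, and bound their variation in three separate ranges.
4. Sum by parts to bring in the correlations $\rho(k)$.
5. Conclude by a lemma from [3], which rests on compactness of families of subharmonic functions.

The sequel [2] makes this method quantitative. Under further hypotheses, it obtains equidistribution on local scales, which we do not address.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. We apply an angular cutoff to $F$ itself, *before squaring*, and take the $n$-th Fourier coefficient on the circle of radius exactly $n$. The weights that appear lie in $[0,1]$ and tend to $1$, and nothing more about them is needed. One application of dominated convergence then replaces steps 1–4. The sub-mean value inequality replaces step 5. No result from [1, 2, 3] is used.

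The strategy of finding a dense set of points where $|F|$ is large, and then using subharmonicity, comes from [3]; see also [2, Proposition 1]. The radius $n$ is the classical saddle-point choice in Cauchy's formula.

Section 3 is not needed for Theorem 1. It shows that the same identity characterizes the finitely valued L-sequences. This characterization appears to be new.

## 2. Proof of Theorem 1

Set $\xi(n)=0$ for $n<0$. Shifting the index in the definition of a Wiener sequence gives
$$
\frac1N\sum_{n=1}^N\xi(n+h)\overline{\xi(n+k)}\;\longrightarrow\;\int e^{i(h-k)\theta}\,d\sigma(\theta)\qquad(h,k\in\mathbb Z).\tag{1}
$$
Since $\rho(0)$ is finite, there is a constant $C$ with $\sum_{n=0}^{M}|\xi(n)|^2\le C^2M$ for all $M\ge1$. Hence $|\xi(n)|\le C(1+n)$, and taking $M=N+|h|$ gives
$$
\frac1N\sum_{n=1}^N|\xi(n+h)|^2\le C^2(1+|h|)\qquad(N\ge1,\ h\in\mathbb Z).\tag{2}
$$

### Cauchy's formula with a cutoff

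Let $g\in C^\infty(\mathbb T)$, with Fourier series $g(\theta)=\sum_h\hat g(h)e^{ih\theta}$. For $n\ge1$, termwise integration gives
$$
A_n(g):=\frac{n!}{n^n}\int_{\mathbb T}F(ne^{-i\theta})\,e^{in\theta}g(\theta)\,\frac{d\theta}{2\pi}
=\sum_{h\in\mathbb Z}\hat g(h)\,w_n(h)\,\xi(n+h).\tag{3}
$$
Here $w_n(h)=n^h\,n!/(n+h)!$ for $h\ge-n$, and $w_n(h)=0$ otherwise. For $h\ge0$,
$$
w_n(h)=\prod_{j=1}^{h}\frac n{n+j},\qquad w_n(-h)=\prod_{j=0}^{h-1}\frac{n-j}{n}.
$$
Therefore, for each $h\in\mathbb Z$,
$$
0\le w_n(h)\le1\qquad\text{and}\qquad \lim_{n\to\infty}w_n(h)=1.\tag{4}
$$

Also, $\log n!\le\log n+\int_1^n\log x\,dx$ gives $n!/n^n\le ne^{1-n}$. So if $g$ vanishes outside a closed arc $I$, then
$$
|A_n(g)|\le \|g\|_\infty\, n e^{1-n}\max_{\theta\in I}|F(ne^{-i\theta})|.\tag{5}
$$

**Lemma 1.** *For every Wiener sequence and every $g\in C^\infty(\mathbb T)$,*
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N|A_n(g)|^2=\int|g|^2\,d\sigma .
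$$

*Proof.* By (3), the average on the left equals
$$
\sum_{h,k\in\mathbb Z}\hat g(h)\overline{\hat g(k)}\;\Big[\frac1N\sum_{n=1}^N w_n(h)w_n(k)\,\xi(n+h)\overline{\xi(n+k)}\Big].
$$
By (2) and Cauchy–Schwarz, the averages of $|\xi(n+h)\xi(n+k)|$ are at most $C^2\sqrt{(1+|h|)(1+|k|)}$. Together with (4), this has two consequences. First, the bracket obeys the same bound. Second, for fixed $h,k$, replacing $w_n(h)w_n(k)$ by its limit $1$ changes the bracket by $o(1)$. By (1), the bracket therefore tends to $\int e^{i(h-k)\theta}d\sigma$.

Since $g$ is smooth, $\sum_h|\hat g(h)|\sqrt{1+|h|}<\infty$. By dominated convergence, the double sum tends to
$$
\sum_{h,k}\hat g(h)\overline{\hat g(k)}\int e^{i(h-k)\theta}\,d\sigma=\int|g|^2\,d\sigma.\qquad\blacksquare
$$

### One large value in each square is enough

**Lemma 2.** *Let $|\xi(n)|\le C(1+n)$. Suppose that for every open square $S\subset\mathbb C$, every $\delta>0$ and all sufficiently large $t$, there is a point $z_t\in S$ with $u_t(z_t)\ge|z_t|-\delta$. Then ξ is an L-sequence.*

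*Proof.* Fix a square $Q$ and cut it into equal squares $S$ of small diameter δ. Since $|F(z)|\le C(1+|z|)e^{|z|}$, for large $t$ the function
$$
v_t(z)=|z|+\delta-u_t(z)
$$
is nonnegative on the δ-neighbourhood of $Q$.

For large $t$, each of the finitely many squares $S$ contains a point $z_t$ as in the hypothesis. The disc $B$ with centre $z_t$ and radius δ contains $S$ and has area $|B|=2\pi|S|$. Since $u_t$ is subharmonic, its mean over $B$ is at least $u_t(z_t)$. Thus
$$
\int_Sv_t\le\int_Bv_t\le|B|\,\big(|z_t|+2\delta-u_t(z_t)\big)\le6\pi\delta\,|S|.
$$
Summing over $S$, we get, for all large $t$,
$$
\int_Q\big|u_t(z)-|z|\big|\le\int_Q(v_t+\delta)\le(6\pi+1)\,\delta\,|Q|.
$$
As δ can be arbitrarily small, the lemma follows. ∎

### Conclusion

Every open square $S$ contains a set
$$
\{re^{-i\theta}:\ a\le r\le b,\ \theta\in I\},\tag{6}
$$
where $0<a<b$ and $I$ is a closed arc of positive length. Choose a smooth $g$ that vanishes outside $I$ and has $\|g\|_\infty=1$. Since σ has full support, $m=\int|g|^2d\sigma>0$. By Lemma 1,
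$$
\sum_{at<n\le bt}|A_n(g)|^2=m(b-a)t+o(t).
$$
So for every large $t$, some integer $n\in(at,bt]$ has $|A_n(g)|^2\ge m/2$. By (5), there is $\theta\in I$ with
$$
|F(ne^{-i\theta})|\ge\sqrt{m/2}\;\frac{e^{n-1}}{n}.
$$
The point $z_t=ne^{-i\theta}/t$ lies in $S$ and satisfies $u_t(z_t)\ge|z_t|-O(t^{-1}\log t)$. Lemma 2 now proves Theorem 1. ∎

## 3. A by-product: finitely valued sequences

Formulas (3)–(5) and Lemma 2 do not require correlations to exist. We combine them with the argument behind Szegő's theorem on power series with finitely many distinct coefficients. We use that argument in the form given by Borichev, Sodin and Weiss [4, §3], and include the details.

**Theorem 2.** *A sequence ξ with finitely many values fails to be an L-sequence if and only if there are an integer $q\ge1$ and a number $\Lambda>1$ such that, for arbitrarily large $x$,*
$$
\xi(n+q)=\xi(n)\quad\text{for all integers } n\in[x,\Lambda x].\tag{7}
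$$

*Proof.* Suppose that ξ takes $v$ values, each of modulus at most $M$, and that distinct values differ by at least $\eta>0$.

**Necessity of (7).** Suppose ξ is not an L-sequence. By Lemma 2, there are a set of the form (6), a number $\delta>0$ and a sequence $t\to\infty$ along which $u_t(z)<|z|-\delta$ on that set. We consider only these $t$.

For smooth $g$, put
$$
T_n(g)=\sum_h\hat g(h)\,\xi(n+h).
$$
Since ξ is bounded, (3), (4) and dominated convergence give $T_n(g)-A_n(g)\to0$ as $n\to\infty$. If $g$ vanishes outside $I$, then (5) gives $A_n(g)=O(te^{-\delta t})$ for $at\le n\le bt$. For such $g$, therefore,
$$
\max_{at\le n\le bt}|T_n(g)|\to0.\tag{8}
$$

Choose a smooth χ that equals $1$ outside $I$ and vanishes on an open subarc of $I$. The compact set $K=\{e^{i\theta}:\theta\in\operatorname{supp}\chi\}$ has connected complement in $\mathbb C$. By Runge's theorem, $1/z$ is a uniform limit of polynomials on $K$. So some polynomial $p$ satisfies $|1-zp(z)|\le\frac12$ on $K$. For an integer $\ell\ge1$, write
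$$
P(\theta)=\big(1-e^{i\theta}p(e^{i\theta})\big)^\ell=1+\sum_{h=1}^dp_he^{ih\theta}.
$$
The $C^2$ norm of $\chi P$ is $O(\ell^22^{-\ell})$, and hence so is $\sum_h|\widehat{\chi P}(h)|$. Fix ℓ so large that $|T_n(\chi P)|<\eta/4$ for all $n$. Applying (8) to $g=(1-\chi)P$ gives, for large $t$,
$$
\Big|\xi(n)+\sum_{h=1}^dp_h\,\xi(n+h)\Big|=|T_n(P)|<\frac\eta2\qquad(at\le n\le bt).
$$
In this range, the block $(\xi(n+1),\dots,\xi(n+d))$ therefore determines $\xi(n)$.

Among the $v^d+1$ largest integers in $[at,bt]$, two have the same block. Call them $s$ and $s+q$, where $1\le q\le v^d$. Downward induction gives $\xi(n+q)=\xi(n)$ for $at\le n\le s$. Since $s=bt-O(1)$, and one value of $q$ occurs for arbitrarily large $t$, condition (7) holds with $x=at$ and any $\Lambda\in(1,b/a)$.

**Sufficiency of (7).** Suppose (7) holds for a large $x=t$. On $[t,\Lambda t]$, the sequence ξ agrees with a $q$-periodic sequence bounded by $M$. Write the latter as $\sum_{\omega^q=1}c_\omega\omega^n$, with $|c_\omega|\le M$. For $1<r=|z|<\Lambda$,
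$$
\Big|F(tz)-\sum_{\omega^q=1}c_\omega e^{t\omega z}\Big|
\le2M\sum_{n\notin[t,\Lambda t]}\frac{(rt)^n}{n!}
\le2M\Big(r^te^t+(r/\Lambda)^{\Lambda t}e^{\Lambda t}\Big).
$$
Along a sequence of such $t$ tending to infinity, it follows that
$$
\limsup u_t(z)\le\max\Big\{\max_{\omega^q=1}\operatorname{Re}(\omega z),\ \ 1+\log r,\ \ \Lambda\big(1+\log(r/\Lambda)\big)\Big\}.
$$
Since $1+\log y<y$ for $y\ne1$, the right side is less than $|z|$ throughout the annulus, except on $q$ rays. No subsequence can then converge to $|z|$ almost everywhere, so ξ is not an L-sequence. ∎

**Corollary.** *The Liouville function λ and the Möbius function μ, with any value at $0$, are L-sequences.*

*Proof.* Fix $q$ and Λ, and let $x$ be large.

If λ satisfied (7), then $\lambda(k)=\lambda(q)\lambda(qk)$ would be constant on $[x/q,\Lambda x/q]$. But this interval contains a square, where $\lambda=1$, and twice a square, where $\lambda=-1$.

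For μ, fix a prime $p\nmid q$. The squarefree integers have positive natural density, so there is a squarefree $n\in[x,\Lambda x-p^2q]$. Some $n+jq$ with $0\le j<p^2$ is divisible by $p^2$. Then $\mu(n+jq)=0\ne\mu(n)$, so (7) fails. ∎

In [1], the statement for μ was obtained conditionally on the binary Chowla conjecture. A proof of that conjecture is given in the recent preprint [5]. The argument above is independent of it and needs no correlation estimate.
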